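\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Round}{\textsf{Round}}
\newcommand{\Shrink}{\textsf{Shrink}}
\newcommand{\Merge}{\textsf{Merge}}
\newcommand{\Bits}{\mathsf{B}}

\title{Optimal Space in Bits for Relative Error\\ Low-Rank Matrix Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle

\begin{abstract}
The rows of an $n\times d$ matrix $A$, with integer entries of $O(\log nd)$ bits, arrive in a stream, and we want a $k\times d$ matrix $Q_k$ such that
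\[
\|A-\pi_{Q_k}(A)\|_F^2\le(1+\eps)\|A-A_k\|_F^2 .
\]
Frequent Directions (Liberty, KDD 2013; Ghashami and Phillips, SODA 2014) finds one using $O(dk/\eps)$ \emph{words}, and $\Omega(dk/\eps)$ \emph{bits} are necessary (Woodruff, NIPS 2014). We determine the number of bits up to a constant factor. When $k/\eps\le\min\{n,d\}$, it is
\[
\Theta\Big(\frac{dk}{\eps}+dk\log(nd)\Big)
\]
for randomized algorithms, and
\[
\Theta\Big(\frac{dk}{\eps}\log\frac{2\eps n}{k}+dk\log(nd)\Big)
\]
for deterministic algorithms. We obtain matching bounds for all smaller $\eps$ as well.

Thus randomization improves the space of Frequent Directions by a factor of order $\min\{1/\eps,\log nd\}$, while on tall matrices no deterministic algorithm improves it by more than a constant.
\end{abstract}
\end{titlepage}

\section{Introduction}

A streaming algorithm reads its input once and remembers only a short summary. When the input is a matrix whose rows arrive one at a time, one usually wants a summary from which a good low-rank approximation can be recovered, and the basic question is how large that summary must be. Algorithms are typically measured in machine words, while lower bounds count bits. So two bounds that look alike may still be a logarithmic factor apart.

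This is the situation for Liberty's Frequent Directions algorithm~\cite{Lib13}. Ghashami and Phillips~\cite{GP14} showed that it gives a $(1+\eps)$ relative error rank-$k$ approximation in $O(dk/\eps)$ words, and conjectured that this is optimal up to logarithmic factors. Woodruff~\cite{Woo14} confirmed the conjecture with a lower bound of $\Omega(dk/\eps)$ bits.

In this paper we settle the remaining factor. The answer depends on whether the algorithm may use randomness. If it may, only $O(k)$ rows of the sketch need full precision, and the others need a constant number of bits per entry on average. If it may not, the logarithm is unavoidable on tall matrices.

\subsection{Problem Statement and Related Work}

The input is an $n\times d$ integer matrix $A$, presented row by row in arbitrary order. Its entries have absolute value at most $M=(nd)^c$, for a fixed constant $c\ge1$. The parameters $n$, $d$, $1\le k\le\min\{n,d\}/2$ and $0<\eps\le1$ are known in advance. The \emph{space} of an algorithm is the largest number of bits it carries from one row to the next; Section~\ref{sec:relative} explains how to include working memory as well. A randomized algorithm must succeed on each input with probability at least $2/3$.

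\paragraph{Projection bounds.}
The final state must determine an orthogonal projection $P$ of rank at most $k$ with
\begin{equation}\label{eq:goal}
\|A-AP\|_F^2\le(1+\eps)\|A-A_k\|_F^2 .
\end{equation}
The smallest published space bound we know for this task is the $O(dk/\eps)$ words, or $O((dk/\eps)\log nd)$ bits, of Frequent Directions~\cite{GP14,GLPW16}. Random sign sketches~\cite{Sar06,CW09} can also produce a factorization of the approximation, but this costs space linear in $n$.

\paragraph{Low-precision summaries.}
Wang, Woodruff, Xie and Zhou~\cite{WWXZ26} recently reduced the space of streaming coresets by storing a rank-$k$ part at full precision and quantizing the residual. They obtain projection-cost preserving sketches, which have a stronger guarantee than~\eqref{eq:goal}, in $\tilde O(dk/\eps^2)$ words plus a further $(k^2/\eps^2)\cdot\mathrm{polylog}$ term. We use the same division into head and residual. Huang et al.~\cite{HLZZ17} also keep a head and randomly compress the rest, in a distributed setting. Dasgupta et al.~\cite{DKPS25} study quantized streaming PCA on independent samples.

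\paragraph{Lower bounds.}
Woodruff's $\Omega(dk/\eps)$ bound~\cite{Woo14,GLPW16} holds for randomized algorithms. Its proof appends heavy rows that force the algorithm to reveal a chosen part of its input, and we reuse that idea. For frequent items, Y.~Wang~\cite{Wang24} proved that the Misra--Gries algorithm~\cite{MG82} uses an optimal number of bits among deterministic algorithms. He also showed that $h$ parallel counters over $N$ steps need $\Omega(h\log N)$ bits if \emph{every} counter must be accurate. For matrices we need a bound of this kind when the counters only have to be accurate in Euclidean norm, and we prove it by a different method. Information arguments across many time scales also appear in work on the coin problem~\cite{BGW20}.

\subsection{Our Results}

Let
\begin{equation}\label{eq:B}
m=\min\{n,d,k/\eps\}
\qquad\text{and}\qquad
\Bits=dk\log(nd)+dm\cdot\min\Big\{\log\frac{2k}{\eps m},\ \log(nd)\Big\}.
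\end{equation}
In the usual range $k/\eps\le\min\{n,d\}$ this is $\Bits=dk\log(nd)+dk/\eps$. Appendix~\ref{app:table} compares the bounds below with earlier ones.

\paragraph{Low-rank matrix approximation.}
We give a randomized algorithm using $O(\Bits)$ bits, and a deterministic one using $O(\Bits+dm\log(2n/m))$ bits (Theorem~\ref{thm:upper}). Each produces a matrix $Q$ with $O(m)$ rows such that
\[
\|A^TA-Q^TQ\|\le\frac{\eps}{2k}\|A-A_k\|_F^2 ,
\]
and hence projection onto the row space of $Q_k$ satisfies~\eqref{eq:goal}. In particular, $O(dk/\eps)$ bits suffice with randomization whenever $\eps\le1/\log(nd)$, which meets Woodruff's lower bound.

\paragraph{No smaller sketches.}
Both space bounds are optimal up to a constant factor, for all $n,d,k,\eps$ as above (Theorem~\ref{thm:lower}). For $n\ge d^2$ and $k/\eps\le d$, the deterministic complexity is $\Theta((dk/\eps)\log n)$ bits. So in that range the conjecture of~\cite{GP14} holds for deterministic algorithms with no logarithmic slack.

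\paragraph{What is not improved.}
We do not improve the running time of Frequent Directions. Also, its sketch satisfies $\|Qx\|\le\|Ax\|$ for all $x$, whereas our errors have both signs. We show at the end of Section~\ref{sec:lower} that this one-sided property cannot be kept at low precision.

\subsection{Matrix Notation}

We write $\|B\|$ for the spectral norm, and call $\|B\|_F^2$ the \emph{mass} of $B$. The matrix $[B;B']$ is $B$ stacked on $B'$. Its best rank-$k$ approximation is $B_k$; for a sketch $Q$ we represent $Q_k$ by $k$ orthogonal rows. The projection of the rows of $A$ onto the row space of $B$ is $\pi_B(A)$. Throughout,
\[
T=\|A-A_k\|_F^2\qquad\text{and}\qquad L=\log(nd).
\]
Logarithms and entropies are in base $2$. The letters $C,C_0,C_1,\dots$ denote constants.

\section{Review of Related Algorithms}

We first recall the two algorithms that ours is built from, and then list the standard facts used in the proofs. Nothing in this section is new.

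\subsection{Frequent Directions}

Let $B$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$ and right singular vectors $v_i$, and put $\delta=\sigma_{r+1}^2$. The basic step of Frequent Directions, $(H,D)=\Shrink_r(B)$, forms the matrix $H$ with rows $\sqrt{\sigma_i^2-\delta}\,v_i$ for $i\le r$, and the matrix $D$ with rows $\sqrt{\min\{\sigma_i^2,\delta\}}\,v_i$ for all $i$. Then
\begin{equation}\label{eq:shrink}
B^TB=H^TH+D^TD,\qquad r\|D\|^2\le\|D\|_F^2=\|B\|_F^2-\|H\|_F^2 ,
\end{equation}
and $D=0$ if $\rank(B)\le r$. Frequent Directions keeps $H$ and discards $D$. Its relative error analysis~\cite{GP14} also works with two-sided errors, as follows.

\begin{lemma}\label{lem:proj}
If $\|A^TA-Q^TQ\|\le\eps T/(2k)$, then $\|A-\pi_{Q_k}(A)\|_F^2\le(1+\eps)T$, and $\|A\|_F^2-\|Q_k\|_F^2$ is within $\eps T/2$ of $T$.
\end{lemma}
\begin{proof}
For every projection $P$ of rank at most $k$, the numbers $\|AP\|_F^2$ and $\|QP\|_F^2$ differ by at most $\eps T/2$. So do their maxima $\|A_k\|_F^2$ and $\|Q_k\|_F^2$, which is the second claim. Also $\|\pi_{Q_k}(A)\|_F^2\ge\|Q_k\|_F^2-\eps T/2\ge\|A_k\|_F^2-\eps T$. Subtracting from $\|A\|_F^2$ gives the first claim.
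\end{proof}

\subsection{Compactors}

The quantile sketch of Karnin, Lang and Liberty~\cite{KLL16} passes the stream through a hierarchy of buffers, each of which compresses its contents without bias. The errors of the low levels average out. Those levels can therefore have geometrically smaller capacity, and the lowest can be replaced by sampling.

We adopt this design. A level with fewer rows can afford more bits per entry, and our difficulty is to bound its spectral error without losing a logarithm of the dimension. At the lowest level we use the length-squared sampling of Frieze, Kannan and Vempala~\cite{FKV04}.

\subsection{Standard Tools}

\begin{itemize}
\item[(F1)] \emph{Random matrices}~\cite[Theorem 4.4.5]{Ver18}. If an $a\times b$ matrix $X$ has independent entries with $\E e^{sX_{ij}}\le e^{s^2\nu^2/2}$ for all $s$, then $\Pr[\|X\|>C\nu(\sqrt a+\sqrt b+t)]\le2e^{-t^2}$ for $t>0$.
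\item[(F2)] \emph{Sudakov--Fernique}~\cite[Theorem 7.2.11]{Ver18}. If two centered Gaussian processes satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup X_t\le\E\sup Y_t$.
\item[(F3)] \emph{Upper barrier}~\cite[Lemmas 3.3 and 3.5]{BSS12}. For a symmetric $X$ with $\lambda_{\max}(X)<b$, let $\Phi^b(X)=\tr(bI-X)^{-1}$ and
\[
U=\frac{((b+1)I-X)^{-2}}{\Phi^b(X)-\Phi^{b+1}(X)}+((b+1)I-X)^{-1}.
\]
Then $\tr U\le1+\Phi^b(X)$. If $e^TUe\le1$, then $\lambda_{\max}(X+ee^T)<b+1$ and $\Phi^{b+1}(X+ee^T)\le\Phi^b(X)$.
\item[(F4)] \emph{Marton's inequality}~\cite{Mar86}. A random $g\in\{\pm1\}^h$ of entropy $H(g)$ can be coupled with a uniform $\theta\in\{\pm1\}^h$ so that $\E\langle g,\theta\rangle\ge h-\sqrt{2h(h-H(g))}$.
\end{itemize}

\section{New Space Bounds for Frequent Directions}\label{sec:upper}

We begin with two operations on matrices, rounding and mixing. From these we build sketches with additive error, and then convert additive error to relative error.

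\subsection{Rounding and Mixing}

\begin{lemma}\label{lem:round}
For every $s\times d$ matrix $B$ and $u>0$ there is an $s\times d$ matrix $R=\Round(B,u)$ such that:
\begin{enumerate}
\item[(a)] $\|R^TR-B^TB\|\le u$;
\item[(b)] $\|R\|_F\le\|B\|_F$;
\item[(c)] for each $r\ge1$, the rows after the first $r$ form a matrix of squared spectral norm at most $9\|B\|_F^2/r$;
\item[(d)] given $\lfloor\log u\rfloor$, the matrix $R$ can be encoded in $O\big(sd\log(2+\|B\|_F^2/(su))\big)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that a real $s'\times d$ matrix with $s'\le d$ can be rounded to integers with error of spectral norm at most $\sqrt{2d}$. Round one column at a time, and let $X$ be the sum of $ee^T$ over the error columns $e$ so far. After $j$ columns we maintain $\lambda_{\max}(X)<s'+j$ and $\Phi^{s'+j}(X)\le1$, which holds for $j=0$. Independent unbiased rounding of the next column gives $\E\,e^TUe\le\frac14\tr U\le\frac12$. So some rounding has $e^TUe\le1$, and conditional expectations find it. By (F3) the invariant continues to $j=d$.

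Put $a=u/9$. Keep only the singular values of $B$ with $\sigma_i^2\ge a$, which changes $B^TB$ by at most $a$. Let $\Sigma$ and $V$ hold these values and their right singular vectors. Let $h_i$ be the largest power of two not exceeding $a/(\sigma_i\sqrt{2d})$. Using the previous paragraph, round row $i$ of $(\Sigma-a\Sigma^{-1})V^T$ to multiples of $h_i$, for all $i$ together. The result is
\[
R=(\Sigma-a\Sigma^{-1})V^T+a\Sigma^{-1}E=\Sigma V^T+a\Sigma^{-1}E',
\qquad\|E\|\le1,\quad\|E'\|\le2,
\]
where $E'=E-V^T$. Pad $R$ with zero rows.

The second expression gives $\|R^TR-V\Sigma^2V^T\|\le4a+4a^2\|\Sigma^{-2}\|\le8a$, proving (a). The first shows that row $i$ has norm at most $\sigma_i$, proving (b). The rows after the first $r$ are either all zero or have spectral norm at most $\sigma_{r+1}+2\sqrt a\le3\sigma_{r+1}$, proving (c).

Finally, row $i$ is $h_i$ times an integer vector of squared norm $O(d\sigma_i^4/a^2)$. Write each integer $x$ with a prefix code of length $O(\log(2+|x|))$, and write the exponent of $h_i$, relative to that of $\sqrt{a/d}$, in unary. By concavity the row takes $O(d\log(2+\sigma_i^2/a))$ bits. Concavity across the rows gives (d).
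\end{proof}

The next lemma bounds the total error of many independent random compressions. It is essential that the bound contains no logarithm of $d$ or $r$.

\begin{lemma}\label{lem:mix}
Let $D=[D_1;\dots;D_N]$, where each $D_g$ has $31r$ rows and $\|D_g\|^2\le w$. Let $S_1,\dots,S_N$ be $r\times31r$ matrices of independent uniform $\pm1/\sqrt r$ entries. Then $\|S_gD_g\|_F^2$ has mean $\|D_g\|_F^2$ and variance at most $2\|D_g\|_F^4/r$, and
\[
\E\Big\|\sum_gD_g^T(S_g^TS_g-I)D_g\Big\|\le C\|D\|_F\sqrt{\frac{w\log(2N)}{r}} .
\]
\end{lemma}
\begin{proof}
The mass of $S_gD_g$ is the average of $r$ independent copies of $x^TD_gD_g^Tx$, with $x$ a random sign vector. Each has mean $\|D_g\|_F^2$ and variance at most $2\|D_gD_g^T\|_F^2\le2\|D_g\|_F^4$.

Let $d_a$ be the rows of $D$, and let $s_a$ be the corresponding columns of the $S_g$. Since $\|s_a\|=1$, the matrix to be bounded is $\sum_{a\ne b}\langle s_a,s_b\rangle d_a^Td_b$, summed over ordered pairs in a common block. We decouple in the usual way. This sum is $4$ times the average, over a uniformly random index set $\mathcal I$, of its part with $a\in\mathcal I$ and $b\notin\mathcal I$. For fixed $\mathcal I$, replace these $s_b$ by independent copies $s_b'$. The missing terms $\langle s_a,s_b'\rangle d_a^Td_b$, including those with $a=b$, have conditional mean zero, so adding them cannot decrease the expected norm. Thus the expected norm is at most $4\E\|\sum_gD_g^TS_g^TZ_g\|$, where $Z_g=S_g'D_g$.

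A standard Gaussian is a random sign times an independent magnitude of mean $\sqrt{2/\pi}$. By Jensen's inequality we may therefore replace $S_g$ by $\Gamma_g/\sqrt r$, with $\Gamma_g$ standard Gaussian, at the cost of a factor $\sqrt{\pi/2}$.

Condition on $Z=[Z_1;\dots;Z_N]$ and put $z=\max_g\|Z_g\|$. For unit vectors $x,y$ let $X_{x,y}=\sum_g\langle\Gamma_gD_gx,Z_gy\rangle$. Then
\begin{align*}
\E(X_{x,y}-X_{x',y'})^2&=\sum_g\|Z_gy(D_gx)^T-Z_gy'(D_gx')^T\|_F^2\\
&\le2z^2\|D(x-x')\|^2+2w\|Z(y-y')\|^2 .
\end{align*}
Compare with the process $\sqrt2\,z\langle\gamma,Dx\rangle+\sqrt{2w}\langle\gamma',Zy\rangle$, for independent standard Gaussian vectors $\gamma,\gamma'$. By (F2), $\E\sup X_{x,y}\le\sqrt2\,(z\|D\|_F+\sqrt w\|Z\|_F)$. To finish, $\E\|Z\|_F\le\|D\|_F$, and (F1) with a union bound gives $\E z\le C\sqrt{w\log(2N)}$.
\end{proof}

\subsection{Additive Error Sketches}\label{sec:additive}

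In this subsection the input is an $n\times d$ integer matrix $W$ with entries bounded by $\poly(nd)$, and $F=\|W\|_F^2$. We may assume $F\ge1$. Let $\ell\le\poly(nd)$ be a power of two, and here let $m$ be the least power of two that is at least $\min\{n,d,\ell\}$. We seek an $m\times d$ matrix $G$ with $\|W^TW-G^TG\|=O(F/\ell)$.

Both algorithms below call $\Round$ at most $\poly(nd)$ times. Whenever its parameter $u$ is below $(nd)^{-C}$, we raise it to that value. For large $C$ this adds at most $1/\ell\le F/\ell$ to the total error, and we ignore it from now on. All masses will be at most $2^{O(L^2)}$, so storing $\lfloor\log u\rfloor$ takes $O(L)$ bits.

\paragraph{Merging.}
The matrix $G$ starts at zero and absorbs blocks $Z$ by a rounded step of Frequent Directions. To compute $G'=\Merge(G,Z,\rho)$, where $\rho\ge1$, let $B=[G;Z]$ and $b=\|B\|_F^2$. Then take $(H,D)=\Shrink_m(B)$ and $G'=\Round(H,b/(\ell\rho))$. This is stored in $O(dm\log(2\ell\rho/m))$ bits.

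In each use we will have $m=\ell$ or $\rank(B)\le m$. By~\eqref{eq:shrink} and Lemma~\ref{lem:round},
\begin{equation}\label{eq:merge}
\|G'\|_F^2\le b,\qquad\|B^TB-G'^TG'\|\le\frac{b-\|G'\|_F^2}{\ell}+\frac{b}{\ell\rho}.
\end{equation}
Suppose we merge $Z_1,\dots,Z_N$ with parameters $\rho_1,\dots,\rho_N$, and let $F_i$ be the total mass of the first $i$ blocks. In step $i$ we have $b\le F_i$, and the first error terms in~\eqref{eq:merge} telescope. Hence
\begin{equation}\label{eq:merges}
\Big\|\sum_iZ_i^TZ_i-G^TG\Big\|\le\frac{F_N}{\ell}+\sum_i\frac{F_i}{\ell\rho_i}.
\end{equation}

The blocks are the roots of trees with levels $r=1,2,4,\dots,m$. At level $r$ we write $K=\ell/r$. Each level will store $O(1)$ blocks of $O(dr\log2K)$ bits, for a total of
\begin{equation}\label{eq:levels}
\sum_rO\big(dr\log(2\ell/r)\big)=O\big(dm\log(2\ell/m)\big).
\end{equation}

\begin{lemma}\label{lem:det}
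A deterministic algorithm achieves $\|W^TW-G^TG\|=O(F/\ell)$ using
\[
O\big(dm\log(2\ell/m)+dm\log(2+n/m)+L\log2m\big)\text{ bits}.
\]
\end{lemma}
\begin{proof}
Divide the stream into batches of $m$ rows, padding the last with zeros, and build a binary tree over each batch. A node $v$ of level $r$ covers $r$ rows. Let $B_v$ be the input row if $r=1$, and the stack of its two children's blocks otherwise. The block of $v$ is
\[
Z_v=\Round\big(B_v,\|B_v\|_F^2/(\ell K)\big).
\]
It has $r$ rows and takes $O(dr\log2K)$ bits. Children are discarded once their parent is formed.

Rounding never increases mass, so level $r$ contributes error at most $F/(\ell K)$. These errors sum to at most $2F/\ell$. Merge the $i$th root into $G$ with $\rho_i=i^2$. This is permitted, because $m=\ell$, or $m\ge d$, or there is only one batch. By~\eqref{eq:merges} merging contributes $O(F/\ell)$. The space bound follows from~\eqref{eq:levels} and $i\le\lceil n/m\rceil$.
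\end{proof}

The term $\log(2+n/m)$ pays for rounding $G$ once per batch. The randomized algorithm removes it by making the number of roots, per doubling of the mass, independent of $n$.

\paragraph{Algorithm.}
Assume $n\ge\min\{d,\ell\}$, so that $m=\ell$ or $m\ge d$. Lay the rows of $W$ in order along $(0,F]$, giving each an interval whose length is its mass. Let $y(x)$ be the unit row vector in the direction of the row covering $x$, and let $y(x)=0$ for $x>F$. Then $W^TW=\int y(x)^Ty(x)\,dx$.

The \emph{phases} are the intervals $(0,1],(1,2],(2,4],\dots$, up to the one containing $F$. Their total length is less than $2F$. In a phase of length $f$, the nodes of level $r$ are its $K^5$ equal subintervals. Thus a node $v$ has length $|v|=f/K^5$, and if $r>1$ it has $32$ children at level $r/2$.

Algorithm~\ref{alg:main} gives each node of level $r$ a block $Z_v$ with $2r$ rows. It keeps the $r$ heaviest directions and mixes the others at random.

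\begin{algorithm}[ht]
\caption{\label{alg:main}Randomized additive error sketch}
\begin{algorithmic}
\STATE Set $G\leftarrow0$.
\FOR{each node $v$, from left to right and children before parents}
\STATE Let $r$ be the level of $v$, and $K=\ell/r$.
\IF{$r=1$}
\STATE Draw $x$ uniformly from $v$, and wait for the row covering $x$ (or the end of the stream).
\STATE $B_v\leftarrow$ the row $\sqrt{|v|}\,y(x)$, followed by $31$ zero rows.
\ELSE
\STATE $B_v\leftarrow$ the stack of the $32$ children's blocks; discard those blocks.
\ENDIF
\STATE $[H_v;D_v]\leftarrow\Round(B_v,\|B_v\|_F^2/(\ell K))$, where $H_v$ has $r$ rows and $D_v$ has $31r$ rows.
\STATE $Z_v\leftarrow[H_v;S_vD_v]$, where $S_v$ is a fresh $r\times31r$ matrix of random $\pm1/\sqrt r$ entries.
\STATE If $r=m$, set $G\leftarrow\Merge(G,Z_v,(\ell/m)^5)$ and discard $Z_v$.
\ENDFOR
\STATE \textbf{return} $G$
\end{algorithmic}
\end{algorithm}

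\begin{lemma}\label{lem:rand}
A randomized algorithm achieves $\E\|W^TW-G^TG\|=O(F/\ell)$ while always using at most $O(dm\log(2\ell/m)+L\log2m)$ bits.
\end{lemma}
\begin{proof}
If $n<\min\{d,\ell\}$, use Lemma~\ref{lem:det}. Otherwise use Algorithm~\ref{alg:main}.

\emph{Space.} We store $Z_v$ as the rounded matrix $[H_v;D_v]$ together with $S_v$. This takes $O(dr\log2K+r^2)$ bits, and $r\le m<2d$. At most $32$ blocks per level are held at once, so~\eqref{eq:levels} applies. The matrix $G$ also takes $O(dm\log(2\ell/m))$ bits. The function $y$ is constant between consecutive multiples of $\ell^{-5}$, so $x$ can be drawn and stored with $O(L)$ bits.

\emph{Masses.} Let $b_v=\|B_v\|_F^2$. At level $1$ we have $b_v\le|v|$. Rounding does not increase mass. By Lemma~\ref{lem:mix}, mixing at level $r$ preserves expected mass and multiplies its second moment by at most $1+2/r$. Induction, using the triangle inequality in $L^2$, gives
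\begin{equation}\label{eq:mass}
\E b_v\le|v|,\qquad\E\|Z_v\|_F^2\le|v|,\qquad
(\E b_v^2)^{1/2}\le|v|\prod_{j\ge0}(1+2^{-j})\le e^2|v| .
\end{equation}

\emph{Error.} Fix a phase of length $f$. The difference between $\sum Z_v^TZ_v$, summed over its roots, and $\int y^Ty$ over the phase is the sum of three kinds of error.

The sampling errors of the $\ell^5$ leaves are independent and have mean zero. Each has expected squared Frobenius norm at most $|v|^2$. Their sum therefore has expected norm at most $f/\ell^{5/2}$.

The rounding errors at level $r$ have expected total norm at most $f/(\ell K)$, by~\eqref{eq:mass}. Over all levels this is at most $2f/\ell$.

For the mixing errors at level $r$, put $N=K^5$ and condition on all randomness of the leaves and lower levels. This fixes the matrices $D_v$. By Lemma~\ref{lem:round}(b) and (c), we may apply Lemma~\ref{lem:mix} with $w=9\max_vb_v/r$ and $\|D\|_F^2\le\sum_vb_v$. By~\eqref{eq:mass},
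\[
\E\sum_vb_v\le f,\qquad\E\max_vb_v\le\Big(\sum_v\E b_v^2\Big)^{1/2}\le\frac{e^2f}{\sqrt N}.
\]
By Cauchy--Schwarz, the expected norm of the mixing error at this level is at most
\[
\frac{Cf\sqrt{\log2N}}{rN^{1/4}}=C\,\frac f\ell\cdot\frac{\sqrt{\log(2K^5)}}{K^{1/4}} .
\]
The values of $K$ are distinct powers of two, so these bounds sum to $O(f/\ell)$.

Summing over phases gives $O(F/\ell)$. It remains to account for merging. A phase of length $f$ has $\rho=(\ell/m)^5$ roots, and it ends at a point no larger than $2f$. So $\E F_i\le2f$ for each of its roots, by~\eqref{eq:mass}. The right side of~\eqref{eq:merges} thus has expectation at most $2F/\ell+\sum_{\text{phases}}2f/\ell\le6F/\ell$.
\end{proof}

\subsection{Relative Error Sketches}\label{sec:relative}

We now run Frequent Directions with only $2k$ rows at full precision. The rows it would normally discard become the input $W$ of Section~\ref{sec:additive}.

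\begin{lemma}\label{lem:head}
Suppose $\rank(A)>2k$ and $1\le\ell\le\poly(nd)$. Using $O(dkL)$ bits, a deterministic algorithm can maintain a $2k\times d$ matrix $H$ and emit a stream $W$ of at most $4n$ rows, so that at the end
\[
\|A^TA-H^TH-W^TW\|\le T/\ell\qquad\text{and}\qquad\|W\|_F^2\le3T .
\]
After scaling by a fixed power of two, the entries of $W$ are integers bounded by $\poly(nd)$.
\end{lemma}
\begin{proof}
We first bound $T$ from below, as in~\cite{CW09}. The eigenvalues of $A^TA$ are at most $ndM^2$. The product of the nonzero ones is a positive integer, since up to sign it is a coefficient of the characteristic polynomial. More than $k$ of them come after the $k$th, so $T\ge\lambda_{k+1}(A^TA)\ge1/(ndM^2)$. Put $\xi=1/(3\ell n^2d^2M^2)$, so that $3nd\xi\le T/\ell$.

Read $A$ in batches of $2k$ rows, starting from $H=0$. Let $B$ be $H$ stacked on the current batch. Compute $\Shrink_{2k}(B)$ and round both outputs entrywise to a grid of spacing $2^{-CL}$. This gives matrices $H'$ and $D$, with $2k$ and $4k$ rows, such that
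\begin{equation}\label{eq:front}
\|B^TB-H'^TH'-D^TD\|\le\xi,\qquad2k\|D\|^2\le\|D\|_F^2+\xi .
\end{equation}
Replace $H$ by $H'$ and emit $D$. The first inequality telescopes, and shows by induction that all these matrices have norm at most $\poly(nd)$. So a constant $C$ suffices. At the end, $\|A^TA-H^TH-W^TW\|\le n\xi\le T/\ell$.

In particular $W^TW\preceq A^TA+n\xi I$. Let $P$ project onto the top $k$ right singular vectors of $A$. Then
\[
\|W\|_F^2=\|W(I-P)\|_F^2+\|WP\|_F^2\le T+nd\xi+k\sum_D\|D\|^2\le T+nd\xi+\tfrac12\big(\|W\|_F^2+n\xi\big).
\]
Hence $\|W\|_F^2\le2T+3nd\xi\le3T$.
\end{proof}

Combining the lemmas gives our upper bounds. From here on, $m$ and $\Bits$ are again as in~\eqref{eq:B}.

\begin{theorem}\label{thm:upper}
There is a deterministic one-pass algorithm using $O(\Bits+dm\log(2n/m))$ bits, and a randomized one using $O(\Bits)$ bits, whose final state determines a matrix $Q$ with $O(m)$ rows such that
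\[
\|A^TA-Q^TQ\|\le\frac\eps{2k}\|A-A_k\|_F^2 .
\]
The randomized algorithm succeeds with probability at least $0.99$. Consequently
\[
\|A-\pi_{Q_k}(A)\|_F^2\le(1+\eps)\|A-A_k\|_F^2 ,
\]
and $\|A\|_F^2-\|Q_k\|_F^2$ lies between $(1-\eps/2)\|A-A_k\|_F^2$ and $(1+\eps/2)\|A-A_k\|_F^2$.
\end{theorem}
\begin{proof}
If $k/\eps>(nd)^2$, then $\Bits=\Theta(d\min\{n,d\}L)$, and we store the smaller of $A$ and $A^TA$ exactly. Otherwise let $\ell$ be the least power of two above $Ck/\eps$, and run two procedures side by side.

The first maintains $\Gamma=A^TA$ exactly for as long as its rank is at most $2k$. It stores a set of columns $\Gamma_{*,\mathcal S}$ forming a basis of the column space. This takes $O(dkL)$ bits and determines $\Gamma=\Gamma_{*,\mathcal S}\Gamma_{\mathcal S,\mathcal S}^{-1}\Gamma_{\mathcal S,*}$. If the rank never exceeds $2k$, let $Q$ be a matrix with $2k$ rows and $Q^TQ=\Gamma$.

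The second runs Lemma~\ref{lem:head} and feeds $W$ to Lemma~\ref{lem:det} or Lemma~\ref{lem:rand}. If $\rank(A)>2k$, let $Q=[H;G]$. The error is $T/\ell+O(\|W\|_F^2/\ell)=O(T/\ell)$, in expectation in the randomized case. Markov's inequality and a large $C$ give the stated accuracy.

The value of $m$ used in Section~\ref{sec:additive} is within a constant factor of the one in~\eqref{eq:B}, and $L\log2m=O(dL)$. This gives the space bounds. The last two claims are Lemma~\ref{lem:proj}.
\end{proof}

\paragraph{Working memory and time.}
The analysis uses the deterministic steps only through Lemma~\ref{lem:round}(a)--(d), \eqref{eq:merge} and~\eqref{eq:front}. Each inequality there says that some explicit rational matrix, of order $O(d)$ and with entries of $\poly(d,L)$ bits, is positive semidefinite. This can be read from the characteristic polynomial, which is computable in $O(\log^2(dL))$ space~\cite{BCP83}. So are the ranks and inverses needed in the exact case. Each step can therefore be done by trying all encodings of the permitted length, and then Theorem~\ref{thm:upper} bounds the working memory too.

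That search takes exponential time. Following the proofs instead, with a sufficiently accurate singular value decomposition, takes polynomial time but uses more scratch memory during an update. We do not claim both properties for a single implementation.

\section{No Smaller Sketches}\label{sec:lower}

We now show that every algorithm achieving~\eqref{eq:goal} needs the space in Theorem~\ref{thm:upper}. Let $S$ denote its space. We may assume that its output has rank exactly $k$. Inputs with fewer than $n$ rows are padded with zeros.

First take $A=[I_k\mid X]$, with $X$ uniform in $\{1,\dots,M\}^{k\times(d-k)}$. Here $T=0$, so the output must be the row space of $A$, which determines $X$. Fano's inequality gives
\begin{equation}\label{eq:easy}
S=\Omega(dkL),
\end{equation}
even for randomized algorithms. If $m<C_0k$, this already dominates all the other terms. So assume $m\ge C_0k$, for a large constant $C_0$. Let $p$ be the largest multiple of $k$ not exceeding $m/C_0$, and let $q=d-p$. Then $p=\Theta(m)$, $q\ge d/2\ge p$, and $\eps p/k\le1/C_0$. Partition $\{1,\dots,p\}$ into \emph{groups} of size $k$.

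\paragraph{Requirements.}
Our inputs are stacks of blocks $[\alpha I_p\mid X_t]$, with each $X_t$ of size $p\times q$. We show that the algorithm has to remember $Y=\sum_tX_t$ approximately. For a group $\mathcal I$, let $Y_{\mathcal I}$ denote the corresponding rows of $Y$.

\begin{lemma}\label{lem:decode}
Let $A$ be such a stack, with $\|A\|^2\le\mu$ and $\|A\|_F^2\le p\mu$, where $\mu\ge1$. Let $0<\eta\le1/2$ satisfy $\eps p/k\le\eta^3$, and put $\beta=\lceil\sqrt{\mu/\eta}\rceil$. Append to $A$ the rows $\beta e_i$ for $i$ in a group $\mathcal I$. Then any valid output $P$ for the new matrix, together with $\alpha$, $\beta$ and $\mathcal I$, determines a matrix $\hat Y$ with
\[
\alpha\|\hat Y-Y_{\mathcal I}\|_F\le16\eta\mu\sqrt k .
\]
\end{lemma}
\begin{proof}
Let $\Gamma=A^TA$, let $\Pi$ be the coordinate projection onto $\mathcal I$, and let $\lambda=\beta^2\in[\mu/\eta,4\mu/\eta]$. The new Gram matrix is $\Gamma'=\Gamma+\lambda\Pi$. Its $k$th eigenvalue is at least $\lambda$, and its $(k+1)$st is at most $\mu\le\lambda/2$. Let $P^*$ project onto its top $k$ eigenvectors. For every rank-$k$ projection $P'$,
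\begin{equation}\label{eq:gap}
\tr\Gamma'(P^*-P')\ge(\lambda-\mu)(k-\tr P^*P')\ge\tfrac\lambda4\|P^*-P'\|_F^2 .
\end{equation}
The optimal cost for the new matrix is at most $\|A\|_F^2\le p\mu$. Taking $P'=P$ thus gives
\[
\lambda\|P-P^*\|_F\le2\sqrt{\eps p\mu\lambda}\le4\eta\mu\sqrt k .
\]
Next take $P'=\Pi$, and write $\Delta=P^*-\Pi$. Since $\tr\Pi\Delta\le0$ and $\rank(\Delta)\le2k$, the left side of~\eqref{eq:gap} is at most $\tr\Gamma\Delta\le\mu\sqrt{2k}\|\Delta\|_F$. Hence $\|\Delta\|_F\le6\eta\sqrt k$.

Multiply the identity $\Gamma'P^*=P^*\Gamma'$ by $I-\Pi$ on the left and by $\Pi$ on the right. This gives
\[
\lambda(I-\Pi)P^*\Pi=(I-\Pi)\Gamma\Pi+(I-\Pi)(\Gamma\Delta-\Delta\Gamma)\Pi .
\]
The last term has Frobenius norm at most $2\mu\|\Delta\|_F\le12\eta\mu\sqrt k$. So $\lambda(I-\Pi)P\Pi$ is within $16\eta\mu\sqrt k$ of $(I-\Pi)\Gamma\Pi$ in Frobenius norm. The latter matrix contains $\alpha Y_{\mathcal I}^T$ as a submatrix.
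\end{proof}

\paragraph{Hard construction for randomized algorithms.}
A single block is enough here. For $k/\eps\le\min\{n,d\}$ the next lemma is Woodruff's bound~\cite{Woo14}; we prove it in order to cover all $\eps$.

\begin{lemma}\label{lem:randlb}
Every randomized algorithm has $S=\Omega\big(dm\min\{\log(2k/(\eps m)),L\}\big)$.
\end{lemma}
\begin{proof}
Let $X$ be uniform in $\{-w,\dots,w\}^{p\times q}$, let $\alpha=w\lceil\sqrt q\rceil$, and let $A=[\alpha I_p\mid X]$. By (F1), $\|X\|\le C_1\alpha$ with probability at least $0.9$. In that case Lemma~\ref{lem:decode} applies with $\mu=(1+C_1^2)\alpha^2$. Choose
\[
C_2=3200(1+C_1^2),\qquad
w=\Big\lfloor\min\Big\{\frac1{C_2}\Big(\frac k{\eps p}\Big)^{1/3},\,M^{1/3}\Big\}\Big\rfloor,\qquad
\eta=\frac1{C_2w}.
\]
For large $C_0$ we have $w\ge1$ and $\log(2w+1)=\Omega(\min\{\log(2k/(\eps m)),L\})$. Moreover $\eps p/k\le\eta^3$, and $\alpha\le\beta=O(\sqrt{Md})$ is at most $M$.

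Fix a group $\mathcal I$. With probability more than $1/2$, the state after reading $A$ and the algorithm's random bits determine $X_{\mathcal I}$ to within $\sqrt{kq}/100$ in Frobenius norm. A ball of this radius holds at most $2^{kq}$ integer matrices, because any two of them are within $\ell_1$ distance $kq/2500$. By Fano's inequality, conditional on the random bits, the mutual information between the state and $X_{\mathcal I}$ is at least
\[
\tfrac12kq\big(\log(2w+1)-1\big)-1=\Omega\big(kq\log(2w+1)\big).
\]
The $p/k$ groups of rows of $X$ are independent, so $S$ is at least the sum of these quantities.
\end{proof}

\paragraph{Hard construction for deterministic algorithms.}
We superpose independent random drifts at $J$ time scales. An algorithm with little space must forget most of them. We then replace the forgotten drifts by ones that reinforce each other, while keeping the final state fixed.

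Let $h,J\ge1$ and $N=64^J$. Take a complete $64$-ary tree with leaves $1,\dots,N$, in which a node at level $j$ has $64^j$ leaves. Give each internal node $v$ an independent uniform vector $g_v\in\{\pm1\}^h$. Set
\[
X_t=\sum\{g_v: t\text{ is in the first half of the leaves of }v\}.
\]
Consider any deterministic algorithm that reads $X_1,\dots,X_N$, and whose state $z_t$ after step $t$ takes at most $2^S$ values. The \emph{context} $\kappa_v$ of a node or leaf $v$ consists of the vectors at its proper ancestors, the state just before its first leaf, and the state just after its last leaf. Let $\iota_j$ be the average of the mutual information $I(g_v;\kappa_v)$ over the nodes $v$ at level $j$.

\begin{lemma}\label{lem:info}
$\sum_{j=1}^J\iota_j\le2S$.
\end{lemma}
\begin{proof}
Fix $t$. Let $\mathcal A$ be the collection of vectors $g_u$ that contribute to some $X_{t'}$ with $t'>t$. Let $g_{<v}$ be the vectors at the nodes that precede $v$ in preorder.

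Suppose $t$ is in the second half of the leaves of $v$. Then $g_v$ is independent of $(\mathcal A,g_{<v})$. Also $\kappa_v$ is a function of $(z_t,\mathcal A,g_{<v})$: the ancestors' vectors and the first state come from $g_{<v}$, and the last state comes from $z_t$ and $\mathcal A$. Therefore
\[
I(g_v;\kappa_v)\le I(g_v;z_t\mid\mathcal A,g_{<v}).
\]
By the chain rule, the right sides sum over all such $v$ to at most $H(z_t)\le S$. Now average over $t$, noting that at every level half of the leaves lie in a second half.
\end{proof}

\begin{lemma}\label{lem:drift}
If $S\le hJ/400$, there is a random input $\tilde X_1,\dots,\tilde X_N$ in which each $\tilde X_t$ has the same distribution as $X_t$, and whose final state $\tilde z_N$ satisfies, for every function $\varphi$,
\[
\E\Big\|\sum_t\tilde X_t-\varphi(\tilde z_N)\Big\|^2\ge\frac{N^2Jh}{9}.
\]
\end{lemma}
\begin{proof}
We begin with a Markov property of the original input. Fix a node $v$, and condition on all vectors outside its subtree and on the state after its last leaf. This determines $\kappa_v$, as well as the contexts and vectors of all its ancestors. The vectors in the subtree are then uniform among the choices that lead from the first state of $\kappa_v$ to its last state. This distribution depends only on $\kappa_v$. So along any path down from the root, the pairs $(\kappa_v,g_v)$ form a Markov chain.

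\emph{The new input.} Let $\theta_1,\dots,\theta_J$ be independent and uniform in $\{\pm1\}^h$. Draw the root's context from its original distribution, independently of all $\theta_j$. Then proceed downward. At a node $v$ of level $j$ with context $\tilde\kappa_v$, do the following.
\begin{enumerate}
\item Take the coupling (F4) between a uniform vector and the law of $g_v$ given $\kappa_v=\tilde\kappa_v$. Draw $\tilde g_v$ from this coupling, conditional on the uniform vector being $\theta_j$.
\item Draw the contexts of the $64$ children jointly, from their original law given $(\kappa_v,g_v)=(\tilde\kappa_v,\tilde g_v)$.
\end{enumerate}
All draws use fresh randomness, and all nodes of level $j$ use the same $\theta_j$. Define $\tilde X_t$ from the vectors $\tilde g_v$ as before.

Everything drawn at levels above $j$ is independent of $\theta_j$. Hence along each path from the root we obtain exactly the original Markov chain. In particular $\tilde X_t$ has the law of $X_t$. Also, each leaf receives a context that is possible for the original input, so reading $\tilde X_t$ takes its first state to its last state. Consecutive leaves share their boundary state. The algorithm therefore passes through the sampled states on the new input, and $\tilde z_N$ is the final state in the root's context. So $\tilde z_N$ is independent of $\theta=\sum_j\theta_j$.

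\emph{Correlation with $\theta$.} Let $\bar g_j$ be the average of $\tilde g_v$ over level $j$, so that $\sum_t\tilde X_t=\frac N2\sum_j\bar g_j$. By (F4), concavity and Lemma~\ref{lem:info},
\[
\sum_j\E\langle\bar g_j,\theta_j\rangle\ge\sum_j\big(h-\sqrt{2h\iota_j}\big)\ge J\big(h-\sqrt{4hS/J}\big)\ge0.9\,Jh .
\]
For $i<j$, the vector $\bar g_j$ is independent of $\theta_i$, so $\E\langle\bar g_j,\theta_i\rangle=0$.

For $i>j$, fix a node $u$ at level $i$. Let $a$ be the average of $g_v$ over its $64^{i-j}$ descendants at level $j$, and let $\tilde a$ be the corresponding average of $\tilde g_v$. Put $\psi(\kappa_u,g_u)=\E[a\mid\kappa_u,g_u]$. The draws below $u$ do not use $\theta_i$, and follow the original chain along each path. Hence
\[
\E[\tilde a\mid\tilde\kappa_u,\tilde g_u,\theta_i]=\psi(\tilde\kappa_u,\tilde g_u).
\]
The pair $(\tilde\kappa_u,\tilde g_u)$ has its original law, so $\E\|\psi\|^2\le\E\|a\|^2=h/64^{i-j}$. By Cauchy--Schwarz, $|\E\langle\tilde a,\theta_i\rangle|\le h/8^{i-j}$. Averaging over $u$ gives the same bound for $\E\langle\bar g_j,\theta_i\rangle$.

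These cross terms total at most $Jh/7$ in absolute value. Since $\theta$ has mean zero and is independent of $\tilde z_N$,
\[
\E\Big\langle\sum_t\tilde X_t-\varphi(\tilde z_N),\,\theta\Big\rangle\ge\frac N2\Big(0.9-\frac17\Big)Jh\ge\frac{NJh}3 .
\]
The lemma follows from Cauchy--Schwarz and $\E\|\theta\|^2=Jh$.
\end{proof}

\begin{lemma}\label{lem:detlb}
Every deterministic algorithm has $S=\Omega(dm\log(2n/m))$.
\end{lemma}
\begin{proof}
Let $h=pq$ and $J=\lfloor\log_{64}(n/(2p))\rfloor$. For large $C_0$ we have $J\ge1$ and $J=\Omega(\log(2n/m))$. Suppose for a contradiction that $S\le hJ/400$.

View each $X_t$ as a $p\times q$ matrix, and put $\alpha=\lceil\sqrt{Jq}\rceil$. Define $X^\circ=X$ if $\|X\|\le C_1\alpha$, and $X^\circ=0$ otherwise. At step $t$, give the algorithm the $p$ rows $[\alpha I_p\mid X_t^\circ]$. This defines a deterministic algorithm reading $X_1,\dots,X_N$, to which Lemma~\ref{lem:drift} applies.

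The entries of $X_t$ are independent sums of at most $J$ signs, so (F1) gives $\E\|X_t\|^4=O(\alpha^4)$. For a large constant $C_1$,
\[
\E\|\tilde X_t-\tilde X_t^\circ\|_F^2\le\frac{p\,\E\|X_t\|^4}{C_1^2\alpha^2}\le\frac{Jh}{144}.
\]
By the triangle inequality in $L^2$, the truncated sum $\sum_t\tilde X_t^\circ$ is at $L^2$ distance at least $(\frac13-\frac1{12})N\sqrt{Jh}$ from every function of the final state. Choose the function that maps each reachable state to the truncated sum of one input reaching it. We obtain two stacks $A$ and $A'$ that lead to the same state, and whose sums satisfy
\[
\|Y-Y'\|_F\ge N\sqrt{Jpq}/4\ge N\alpha\sqrt p/8 .
\]

Put $\mu=(1+C_1^2)N\alpha^2$ and $c_1=1/(8(1+C_1^2))$. Both stacks have squared spectral norm at most $\mu$ and mass at most $p\mu$. Moreover $\alpha\|Y-Y'\|_F\ge c_1\mu\sqrt p$. So some group $\mathcal I$ has
\[
\alpha\|Y_{\mathcal I}-Y'_{\mathcal I}\|_F\ge c_1\mu\sqrt k .
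\]

Apply Lemma~\ref{lem:decode} to this group, with $\eta=c_1/40$. For large $C_0$ we have $\eps p/k\le\eta^3$. The extended inputs are legal: they have $Np+k\le n$ rows, and their entries are $O(\sqrt{nd\log n})$, which is at most $M$. The algorithm gives the same output on both. Hence $\alpha\|Y_{\mathcal I}-Y'_{\mathcal I}\|_F\le32\eta\mu\sqrt k<c_1\mu\sqrt k$, a contradiction.
\end{proof}

Together, \eqref{eq:easy} and Lemmas~\ref{lem:randlb} and~\ref{lem:detlb} match Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $1\le k\le\min\{n,d\}/2$ and $0<\eps\le1$, and let $m$ and $\Bits$ be as in~\eqref{eq:B}. The one-pass space complexity of finding a projection that satisfies~\eqref{eq:goal} is $\Theta(\Bits)$ bits for randomized algorithms, and $\Theta(\Bits+dm\log(2n/m))$ bits for deterministic algorithms.
\end{theorem}

\paragraph{One-sided error.}
Finally, suppose that a sketch must satisfy $0\le\|Ax\|^2-\|Qx\|^2\le\|A\|_F^2/\ell$ for all unit vectors $x$, as Frequent Directions does, where $\ell\ge4$. Take $p=\lfloor\min\{n,d/2,\ell/4\}\rfloor$ and $A=[\alpha I_p\mid X]$. Here $X$ has arbitrary entries in $\{1,\dots,w\}$, with $w=\lfloor\sqrt{nd}\rfloor$ and $\alpha=w\lceil\sqrt d\rceil\le M$.

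The first inequality puts the rows of $Q$ in the row space of $A$. The second forces them to span it, because $\|A\|_F^2/\ell\le\alpha^2/2$, while every nonzero eigenvalue of $A^TA$ is at least $\alpha^2$. So $Q$ determines $X$, and $\Omega(dp\log nd)$ bits are needed even with randomization. The two-sided error in Theorem~\ref{thm:upper} is therefore necessary for any saving over Frequent Directions.

\appendix
\section{Table of Previous Bounds}\label{app:table}

The table covers one-pass algorithms with row updates in the range $k/\eps\le\min\{n,d\}$. A word has $\Theta(\log nd)$ bits. Every algorithm listed yields a projection satisfying~\eqref{eq:goal}; the first two provide more, as noted.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{3.1cm}|p{6.6cm}|p{4.9cm}|}
\hline
\textbf{Paper} & \textbf{Space} & \textbf{Type}\\
\hline
CW09~\cite{CW09} & $O((k/\eps)(n+d)\log nd)$ bits & randomized; builds a factorization\\
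\hline
WWXZ26~\cite{WWXZ26} & $\tilde O(dk/\eps^2)+(k^2/\eps^2)\cdot\mathrm{polylog}$ words & randomized; preserves all rank-$k$ projection costs\\
\hline
GP14~\cite{GP14,GLPW16} & $O(dk/\eps)$ words & deterministic\\
\hline
Woo14~\cite{Woo14} & $\Omega(dk/\eps)$ bits & randomized lower bound\\
\hline\hline
\emph{This paper} & $\Theta(dk/\eps+dk\log nd)$ bits & randomized\\
\cline{2-3}
& $\Theta((dk/\eps)\log(2\eps n/k)+dk\log nd)$ bits & deterministic\\
\hline
\end{tabular}
\end{center}

\end{document}
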